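# Attraction to octahedral heteroclinic cycles at the onset of spherical Bénard convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a spherical shell of suitable aspect ratio, the onset of convection involves the spherical harmonics of degrees 3 and 4 together. Beltrame and Chossat described generalized heteroclinic cycles for this mode interaction. Their range of existence depended on a threshold located numerically, and their stability was left open. We determine the threshold analytically and prove that the cycle attracts just above onset. Let $c>0$ be the small quadratic coefficient of the $\ell=4$ modes and $\mu_2$ their growth rate, and let the damping of the $\ell=3$ modes lie in an explicit interval. For $0<\mu_2<kc^3$, a proportion $1-O(\delta)$ of the perturbations of size $\delta$ of the state of rest converge to the cycle and burst infinitely often. For $0<\mu_2<kc^2$, asymptotic stability is decided by the sign of one eigenvalue at an axisymmetric state. These results hold for the equations on the center manifold without truncation.

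## 1. Introduction

When a fluid between two concentric spheres is heated from within, the degree $\ell$ of the first unstable spherical harmonics depends on the aspect ratio. Two consecutive degrees compete at isolated values of this ratio, and the flow may then be time dependent arbitrarily close to onset.

For degrees 1 and 2, Friedrich and Haken [8] observed long, nearly steady phases separated by rapid changes of pattern. Armbruster and Chossat [1] traced this behaviour to robust heteroclinic cycles, and Chossat and Guyard [4] found such cycles for higher degrees. For degrees 1 and 2 again, Chossat, Guyard and Lauterbach [5] proved the asymptotic stability of a *generalized* cycle, in which connections come in families of higher dimension.

The interaction of degrees 3 and 4, which is relevant to the GeoFlow experiment, was analyzed by Beltrame and Chossat [3]. Their main theorem gives generalized cycles through octahedral states $\beta_\pm$ and axisymmetric states $\alpha_\pm$. It requires the growth rate $\mu_1$ of the $\ell=3$ modes to exceed a value $\hat\mu_1$, which they computed numerically. With the coefficients of the convection problem, their simulations followed the cycles without converging to them, and they left stability as an open question.

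The general stability criteria known to us do not answer it. Krupa and Melbourne [10] treat cycles in which each unstable manifold leads to the next group orbit of equilibria. The conditions of Podvigina, Castro and Labouriau [14] cover networks with unstable manifolds of dimension at most two. Here $\beta_-$ has five unstable directions and is connected to three different group orbits. One of these, $\alpha_+$, can itself be unstable to the $\ell=3$ modes.

The purpose of this paper is to settle the question of attraction near onset. We show that $\hat\mu_1$ is, to leading order, $-6$ times the amplitude of $\beta_+$. We then prove (Theorem 1) that the cycle attracts nearly all small perturbations of the state of rest, for all cubic coefficients with the signs and ordering found in [3]. It is asymptotically stable when $\alpha_+$ is stable to the $\ell=3$ modes. When $\alpha_+$ is unstable to them, the cycle attracts without being Lyapunov stable.

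Several tools are borrowed. The rescaling to an integrable limit goes back to [2], and the comparison of contraction and expansion rates to [10]. Attraction outside a thin cusp was discovered by Melbourne [11], and we measure it locally as in [13]. Liouville's formula was used to prove almost everywhere convergence by Rantzer [15]. Here it shows that few trajectories ever enter the cusp, which spares us the construction of a return map.

Section 2 recalls the equations. Section 3 describes the flow of the pure $\ell=4$ modes, and Section 4 the connection through the $\ell=3$ modes. The main theorem is stated and proved in Section 5 and discussed in Section 6. An annex contains the algebraic proof of Lemma 1.

## 2. The equations on the center manifold

Let $V^\ell$ be the space of real spherical harmonics of degree $\ell$. We write $X=(x,y)\in V=V^3\oplus V^4$, with coordinates $x_j,y_k$ and the invariant norm of [3]. The $\mathbf O(3)$-orbit of a point $e$ is denoted by $\mathcal Oe$. The center manifold reduction [3, Section 2.3] gives an equivariant system $\dot X=\mathcal F(X)$ of the form

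$$
\begin{aligned}
\dot x&=\mu_1x-Q^{(1)}(x,y)+O(|x||X|^2),\\
\dot y&=\mu_2y+bQ^{(2)}(x)+cQ^{(3)}(y)+d_1|y|^2y+d_2C^{(2)}(y)+\mathcal R,
\end{aligned}\tag{1}
$$

where $\mathcal R=O\big((|x|^2+|y|^3)(|X|+|\mu_1|+|\mu_2|+|c|)\big)$. The quadratic maps $Q^{(i)}$ and the cubic map $C^{(2)}$ are those of [3].

We regard $\mu_1,\mu_2,c$ as small parameters. We take $\mathcal F$ of class $C^6$ in all variables and make no other assumption on the remainders. Throughout we suppose

$$
b>0,\qquad d_1<d_2<0,\qquad c>0. \tag{2}
$$

The first two conditions are those obtained in [3] for the convection problem, and the third is also assumed there. We set

$$
\mu_1=-mc,\qquad \mu_2=\nu c^2,\qquad D=\tfrac{12}{7}d_1-\tfrac{16}{49}d_2<0 .
$$

The antipodal symmetry acts as $(x,y)\mapsto(-x,y)$. Hence $\dot x$ is odd in $x$, $\dot y$ is even in $x$, and $V^4$ is invariant. We shall use two invariant planes.

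The plane $P=Fix(\mathbf D_4\oplus\mathbb Z_2^c)$ has coordinates $(u,v)=(y_0,y_{4r})$. On it $|y|^2=u^2+2v^2$ and

$$
Q^{(3)}=(9u^2+14v^2,\ 14uv),\qquad C^{(2)}=\big(u^3-\tfrac{26}{7}uv^2,\ -\tfrac{13}{7}u^2v+\tfrac{30}{7}v^3\big). \tag{3}
$$

The plane $\Pi=Fix(\mathbb O^-)$ has coordinates $p=x_{2i}$ and $u=y_0$, with $y_{4r}=\sqrt{5/14}\,u$. On it

$$
\dot p=p(\mu_1+12u+\cdots),\qquad \dot u=\mu_2u+14cu^2+Du^3-7bp^2+\cdots \tag{4}
$$

## 3. The flow of the pure $\ell=4$ modes

### 3.1 The equilibria and their eigenvalues

In this subsection we drop $\mathcal R$. The equation on $V^4$ is then a gradient system $\dot y=\nabla F(y)$, see [6].

The axisymmetric equilibria $\alpha_\pm$ lie on the axis $v=0$ of $P$, and the octahedral equilibria $\beta_\pm$ on the axis $v=\sqrt{5/14}\,u$. Their coordinates are $u=cu^\alpha_\pm$ and $u=cu^\beta_\pm$, where $u_-\le 0<u_+$ are the roots of

$$
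\nu+9u^\alpha+(d_1+d_2)(u^\alpha)^2=0,\qquad \nu+14u^\beta+D(u^\beta)^2=0. \tag{5}
$$

As $\nu\to0$ we have $u^\alpha_-,u^\beta_-=O(\nu)$. We therefore call $0$, $\alpha_-$ and $\beta_-$ the *small* equilibria.

Table 1 lists the eigenvalues transverse to the group orbits. It is taken from [3, Section 4], with $\lambda_0^\alpha$ recomputed from (3). The $\sigma_j$ belong to $V^3$ and the $\lambda_j$ to $V^4$.

| | at $\alpha_\pm$ | mult. | at $\beta_\pm$ | mult. |
|---|---|---|---|---|
| $\sigma_0$ | $\mu_1-6u$ | 1 | $\mu_1+12u$ | 1 |
| $\sigma_1$ | $\mu_1-u$ | 2 | $\mu_1-6u$ | 3 |
| $\sigma_2$ | $\mu_1+7u$ | 2 | $\mu_1+2u$ | 3 |
| $\sigma_3$ | $\mu_1-3u$ | 2 | | |
| $\lambda_0$ | $9cu+2(d_1+d_2)u^2$ | 1 | $14cu+2Du^2$ | 1 |
| $\lambda_2$ | $-20cu+\frac52d_2u^2$ | 2 | $-10cu+\frac{40}{7}d_2u^2$ | 2 |
| $\lambda_3$ | $-30cu-\frac{45}{28}d_2u^2$ | 2 | $-40cu+\frac{10}{7}d_2u^2$ | 3 |
| $\lambda_4$ | $5cu-\frac{20}{7}d_2u^2$ | 2 | | |

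*Table 1. Leading part of the eigenvalues; $u$ is the coordinate $y_0$ of the equilibrium.*

The eigenvalue $\lambda_4^{\alpha_-}$ vanishes at $\nu=\nu^\alpha:=-7(7d_1+43d_2)/(16d_2^2)$.

**Lemma 1.** *If $0\le\nu<\nu^\alpha$, every nonzero critical point of $F$ is axisymmetric or octahedral, and satisfies $|y|<56c/(3|d_2|)$. The first assertion also holds for $d_1=d_2=0$ and any $\nu$.*

This list of equilibria is asserted in [3] on the basis of [9]. Annex A gives a direct proof, which covers the whole range (2) and the limiting cases needed below.

For $0<\nu<\nu^\alpha$, equations (5) give $|u^\beta_-|<|u_-^\alpha|<7/(4|d_2|)$. Together with the bound of Lemma 1, this shows that no $\lambda_j$ in Table 1 vanishes. The positive ones are

$$
\lambda_4^{\alpha_+},\qquad \lambda_2^{\alpha_-},\ \lambda_3^{\alpha_-},\qquad \lambda_2^{\beta_-}<\lambda_3^{\beta_-}. \tag{6}
$$

### 3.2 The effect of the higher order terms

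The full equation on $V^4$ need not be a gradient system. We need a description of it which is uniform as $\nu\to0$.

**Proposition 1.** *Fix $\nu_1<\nu^\alpha$ and a large number $R$. For $c$ small enough and all $0<\nu\le\nu_1$, the ball $B=\{y\in V^4:|y|\le Rc\}$ is forward invariant. Its equilibria are $0$ and the continuations of $\mathcal O\alpha_\pm$ and $\mathcal O\beta_\pm$, whose eigenvalues $\lambda_j$ keep their signs. Moreover a smooth invariant function $L$ satisfies $\dot L>0$ at all other points of $B$.*

**Proof.** On $\partial B$ the field points strictly inwards, by (A.1) and (2). Put $y=cY$ and rescale time by $c^2$. The field becomes $f=\nabla F_\nu+h$, where $F_\nu$ is $F$ with $(\mu_2,c)=(\nu,1)$. The derivatives of $h$ of order $j\le2$ are $O(c|Y|^{3-j})$.

Let $\mathcal E$ be the critical set of $F_\nu$, and put $r=\nu+|Y|$. We claim that

$$
|\nabla F_\nu(Y)|\ge k_1\,r\,\operatorname{dist}(Y,\mathcal E)\qquad(|Y|\le R) \tag{7}
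$$

with $k_1>0$ independent of $\nu$. Indeed, with $Y=rZ$ and $\nu=r\hat\nu$,

$$
r^{-2}\nabla F_\nu(Y)=\hat\nu Z+Q^{(3)}(Z)+r\big(d_1|Z|^2Z+d_2C^{(2)}(Z)\big).
$$

The triple $(\hat\nu,r,Z)$ belongs to the compact set defined by $\hat\nu\ge0$, $\hat\nu+|Z|=1$, $0\le r\le R+\nu_1$ and $r\hat\nu\le\nu_1$. By Lemma 1 and Table 1, each zero of the right side in this set is nondegenerate transversally to its group orbit. This includes the cases $r=0$ and $\hat\nu=0$. Thus (7) follows from the implicit function theorem near these zeros, and from compactness away from them.

Each equilibrium $e\in\{\alpha_\pm,\beta_\pm\}$ continues along its axis to a zero $(1+\delta_e)e$ of $f$, with $\delta_e=O(c)$. The relative change of its eigenvalues is $O(c)$. Let $\chi$ be a cut-off function with small support, equal to 1 near 0, and set

$$
\Psi(Y)=Y+\sum_e\delta_e\,\chi\big(\operatorname{dist}(Y,\mathcal Oe)/|e|\big)\,Y .
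$$

This is an equivariant diffeomorphism with $\Psi'=Id+O(c)$ and $\Psi''=O(c/|Y|)$.

The field $\tilde h=(\Psi')^{-1}f\circ\Psi-\nabla F_\nu$ vanishes on $\mathcal E$. Since $f=O(r|Y|)$, $f'=O(r)$ and $f''=O(1)$, we have $\tilde h'=O(cr)$. Hence $\tilde h=O(cr\operatorname{dist}(Y,\mathcal E))$, and (7) gives $|\tilde h|\le\frac12|\nabla F_\nu|$ for small $c$. The function $L=F_\nu\circ\Psi^{-1}$ therefore has the required property. ∎

From now on $\alpha_\pm$, $\beta_\pm$, $\sigma_j$ and $\lambda_j$ refer to the full system. The $\sigma_j$ differ from their tabulated values by $O(c|u|)$.

The origin is a source in $V^4$. We remove a small open ball around it from $B$, and call $S$ the largest invariant set in what remains. The set $S$ is compact and asymptotically stable in $V^4$. It consists of $\mathcal O\alpha_\pm$, $\mathcal O\beta_\pm$ and all the connections between them in $B$.

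In $P$, the half-line through $\beta_-$ and the half-line through the mirror image $\tilde\beta_+$ of $\beta_+$ bound an invariant sector with no equilibrium in its interior. One branch of the unstable manifold of $\beta_-$ enters this sector. By Proposition 1 it converges to $\tilde\beta_+$, which is a sink in $P$. Thus $S$ contains a robust connection $\mathcal O\beta_-\to\mathcal O\beta_+$.

## 4. The connection in the mixed mode plane

**Proposition 2.** *Fix $\nu_1,\eta>0$. For $c$ small enough and all $0<\nu\le\nu_1$, the two branches of the unstable manifold of $\beta_+$ in $\Pi$ behave as follows.*

*(i) If $\eta\le m\le 6u_+^\beta-\eta$, they stay in a region $|X|=O(c)$ and converge to $\beta_-$, which is a sink in $\Pi$.*

*(ii) If $6u^\beta_++\eta\le m\le12u_+^\beta-\eta$, they stay in the half-plane $u>0$.*

**Proof.** Put $U=u/c$ and $W=7bp^2/c^2$, and rescale time by $c$. On bounded sets, (4) becomes

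$$
W'=2W\big(12U-m+O(c)\big),\qquad U'=-W\big(1+O(c)\big)+c\,g(U).
$$

The function $g$ has three zeros $U_-<0<U_+$, where $U_\pm$ correspond to $\beta_\pm$. It is positive for $U<U_-$ and on $(0,U_+)$, and negative on $(U_-,0)$.

For $c=0$ the quantity $W+12(U-m/12)^2$ is conserved. The trajectory leaving $(W,U)=(0,u_+^\beta)$ is then an arc of parabola which ends at $(0,\,m/6-u^\beta_+)$. Strong unstable manifolds depend continuously on parameters. Hence, for small $c$, the unstable manifold of $\beta_+$ follows this arc into any given neighborhood of its end point, uniformly in $m$ and $\nu$.

In case (i) it enters the region $U<0$, which is forward invariant because $U'<0$ on $U=0$. There $W'\le-mW$, so $W$ tends to 0 and its integral is bounded. Since $g>0$ for $U<U_-$, the variable $U$ stays bounded as well. The trajectory therefore tends to $0$ or to $\beta_-$. The origin is excluded because $U'<0$ for $U_-<U\le0$.

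In case (ii) the end point lies in $0<U<m/12$. Near it, $W$ decays at a rate of order one, and the total decrease of $U$ is $O(W)$. Since $g>0$ there, $U'$ vanishes for the first time at a nearby point $(W_*,U_*)$. Consider the region bounded by the trajectory up to this point, the axis $W=0$, and the segment $\{U=U_*,\ 0\le W\le W_*\}$. On the segment $U'\geq0$, so the region is forward invariant and traps the trajectory. ∎

The threshold of [3] is consequently

$$
\hat\mu_1=-\frac{6}{|D|}\Big(7c+\sqrt{49c^2+|D|\mu_2}\Big)\,(1+o(1))\qquad(c\to0). \tag{8}
$$

The eigenvalues listed in [3, Annex D] correspond to $D\approx-5.4$ and $d_2/d_1\approx0.13$. For $c=0.004$ and $\mu_2=0.01$, formula (8) then gives $-0.29$, which is the value reported there.

## 5. Existence and stability of the generalized heteroclinic cycle

### 5.1 The main result

Let $\mathcal W$ be the set of pairs $(m,\nu)$ such that

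$$
0\le\nu<\nu^\alpha,\qquad \max\big(2u^\beta_+,\,6|u^\alpha_-|\big)<m<6u^\beta_+ .
$$

At $\nu=0$ this is the interval $28/|D|<m<84/|D|$, so $\mathcal W$ is never empty. In $\mathcal W$ the small equilibria are stable to the $\ell=3$ modes, and $\sigma_0$ is the only positive eigenvalue at $\beta_+$.

Let $\Gamma$ be the unstable manifold of $\mathcal O\beta_+$ in $V$, and define

$$
\Sigma=S\cup\Gamma,\qquad
\varrho=\frac{|\sigma_1^{\beta_-}|}{\sigma_0^{\beta_+}}\cdot\frac{\min_{j=0,2,3}|\lambda_j^{\beta_+}|}{\lambda_3^{\beta_-}} .
$$

The set $\Sigma$ is the cycle of type I(i) of [3], without the trajectories that leave $\alpha_+$ through the $\ell=3$ modes when $\sigma_2^{\alpha_+}>0$. We call a passage along $\Gamma$ a *burst*.

**Theorem 1.** *Assume (2) and let $\mathcal C$ be a compact subset of $\mathcal W$. There exist $c_0,k>0$ such that the following holds for system (1) whenever $0<c<c_0$, $(m,\nu)\in\mathcal C$ and $\nu>0$.*

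*(i) The set $\Sigma$ is compact. It is a generalized heteroclinic cycle which contains the robust connections $\mathcal O\beta_+\to\mathcal O\beta_-\to\mathcal O\beta_+$.*

*(ii) If $\sigma_2^{\alpha_+}>0$, then $\Sigma$ is not Lyapunov stable. If $\sigma_2^{\alpha_+}<0$ and $\varrho>1$, then $\Sigma$ is asymptotically stable. The inequality $\varrho>1$ holds for $\mu_2<kc^2$.*

*(iii) Suppose $\mu_2<kc^3$, with no condition on $\sigma_2^{\alpha_+}$. Let $\mathcal B$ be the set of points whose trajectory converges to $\Sigma$ and has infinitely many bursts, at intervals which tend to infinity at least geometrically. Let $X_0$ be the origin, or any point of $\Sigma$ whose trajectory does not tend to $\mathcal O\alpha_+$. Then*

$$
\operatorname{vol}\{X\notin\mathcal B:\ |X-X_0|<\delta\}=O(\delta^{17})\qquad(\delta\to0).
$$

Since $\dim V=16$, the set $\mathcal B$ fills a proportion $1-O(\delta)$ of these balls. Statement (iii) implies the same attraction for the larger cycle of [3].

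The alternative in (ii) can be read from the cubic coefficients. To leading order, $\sigma_2^{\alpha_+}<0$ means $m>7u_+^\alpha$. By (5), $7u_+^\alpha<6u^\beta_+$ is equivalent to $(12|d_1|-13|d_2|)\,u^\beta_+<77$. Also $u^\beta_+\ge14/|D|$, with equality at $\nu=0$. For small $c$ this leaves two cases, apart from the borderline one.

- If $d_2/d_1>14/61$, the cycle is asymptotically stable for small $\nu$ in the nonempty interval $\max(28/|D|,\,63/|d_1+d_2|)<m<84/|D|$.
- If $d_2/d_1<14/61$, as in the simulations of [3], the cycle is nowhere Lyapunov stable in $\mathcal C$. It nevertheless attracts in the sense of (iii).

Point (i) follows from Sections 3 and 4. The rest of this section proves (ii) and (iii).

### 5.2 Estimates near the cycle

The parameters are now fixed. The letter $C$ denotes constants which may depend on them, but not on the trajectory.

Under the isotropy subgroup of each equilibrium $e$, the space $V$ splits into pairwise inequivalent, absolutely irreducible subspaces. Hence $\mathcal F'(e)$ is symmetric. The group orbits are normally hyperbolic in $V^4$, and also in $V$ except possibly for $\mathcal O\alpha_+$. They have the usual stable and unstable manifolds [7].

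Let $\mathcal M$ be one of these manifolds, $X^*$ its nearest point to $X$, and $n=X-X^*$. Since $\mathcal F(X^*)$ is tangent to $\mathcal M$,

$$
\tfrac12\tfrac{d}{dt}|n|^2=n\cdot\big(\mathcal F(X)-\mathcal F(X^*)\big)=n\cdot\mathcal F'(e)n+o(|n|^2)\qquad(X\to e). \tag{9}
$$

We choose the following rates:

- for each equilibrium $e$, a number $\sigma_e$ greater than all its eigenvalues in $V^3$;
- $\lambda_+>0$, smaller than the modulus of every negative eigenvalue at $\beta_+$;
- $\lambda_-$, greater than every eigenvalue at $\beta_-$;
- $\kappa$ with $0<\kappa<\lambda_4^{\alpha_+}$, and a number $s>0$.

We put $\rho=\lambda_+/\lambda_-$.

**Lemma 2.** *There are disjoint closed tubular neighborhoods $U_e\subset B$ of the five group orbits, a larger tube $U'\supset U_{\alpha_+}$, and numbers $M,\delta_0>0$ with the following properties. Set*

$$
\xi=-\log|x|+ML(y),\qquad N=\{|x|\le\delta_0,\ y\in B\}.
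$$

*As long as a trajectory stays in $N$:*

*(a) $y$ can leave neither $B$ nor $U_{\beta_+}$. While $y\in U_{\beta_+}$, the distance to the local unstable manifold of $\mathcal O\beta_+$ decays at least at a rate $\lambda_+'>\lambda_+$.*

*(b) In $U'$, the distance $\zeta$ from $y$ to the local stable manifold of $\mathcal O\alpha_+$ in $V^4$ satisfies $\dot\zeta\ge\kappa\zeta-C|x|^2$. After passing from $U_{\alpha_+}$ to $\partial U'$, $y$ does not return to $U_{\alpha_+}$.*

*(c) $\dot\xi\ge-\sigma_e$ in $U_e$, and $\dot\xi\ge s$ outside the $U_e$.*

*(d) If $\operatorname{div}\mathcal F>7\mu_1$ at the small equilibria, then $\operatorname{div}\mathcal F+M\dot L\ge7\mu_1$ outside $U_{\alpha_+}\cup U_{\beta_+}$.*

**Proof.** By parity, $\dot y$ differs from its value at $x=0$ by $O(|x|^2)$. Therefore $\dot L=\phi(y)+O(|x|^2)$, where $\phi\ge0$ vanishes only at the equilibria. Similarly $\frac{d}{dt}\log|x|\le\Lambda(y)+O(|x|^2)$, where $\Lambda(y)$ is the largest eigenvalue of the symmetric part of $\partial\dot x/\partial x$ at $(0,y)$.

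For thin tubes and small $\delta_0$, point (a) and the inequality in (b) follow from (6) and (9).

With $U'$ fixed, crossing the outer half of $U'$ takes a time bounded below, and so raises $L$ by at least some $l>0$. Choose $U_{\alpha_+}$ in the inner half, so thin that $L$ varies by less than $l/2$ on it. Take a level $L_*$ which contains no equilibrium and lies between $\max_{U_{\alpha_+}}L$ and $\min_{U_{\alpha_+}}L+l$. For small $\delta_0$ we have $\dot L>0$ outside the $U_e$ and on this level. A passage from $U_{\alpha_+}$ to $\partial U'$ thus ends with $L>L_*$, and this inequality persists. This proves (b).

Finally take the tubes so thin that $\Lambda<\sigma_e$ on $U_e$. For (d), require also $\operatorname{div}\mathcal F>7\mu_1$ on the tubes of the small equilibria. Outside the tubes $\phi$ is bounded below. Points (c) and (d) follow by taking $M$ large and then $\delta_0$ small. ∎

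**Lemma 3.** *There is a constant $T_*$ with the following property. Suppose that $y(0)\in U_{\beta_+}$ and that $\xi_0=\xi(0)$ is large. Then either the trajectory stays in $N$ and tends to $\mathcal O\beta_+$, or $|x|$ first reaches $\delta_0$ at a time*

$$
T\ge\xi_0/\sigma_{\beta_+}-C. \tag{10}
$$

*In the second case the trajectory lies in $N$, with $y\in U_{\beta_-}$, for $T+T_*\le t\le T+T_*+\rho T$. As $\xi_0\to\infty$, its distance to $\Gamma$ tends to 0 uniformly on $[\xi_0/(2\sigma_{\beta_+}),\,T+T_*+\rho T]$. Its distance to $\mathcal O\beta_-$ at the end of this interval also tends to 0.*

**Proof.** The alternative and (10) follow from Lemma 2 (a) and (c). Up to time $T$, the distance to $\Gamma$ is at most $Ce^{-\lambda'_+t}$.

At time $T$ the nearest point of the local unstable manifold belongs to a fixed compact subset of $\Gamma\setminus\mathcal O\beta_+$. By Proposition 2, the trajectory $X^\Gamma(t)$ through this point converges to a point of $\mathcal O\beta_-$.

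Around this limit, take a ball contained in $N\cap\{y\in U_{\beta_-}\}$ on which the symmetric part of $\mathcal F'$ is at most $\lambda_-$. After a fixed time $T_*$, the trajectory $X^\Gamma$ remains in the ball of half the radius. As long as $X$ is in the full ball,

$$
|X-X^\Gamma|(T+T_*+t)\le Ce^{-\lambda_+'T+\lambda_-t}.
$$

For $t\le\rho T$ the right side is at most $Ce^{-(\lambda_+'-\lambda_+)T}$. This proves the remaining claims. ∎

We shall also use the stability of $S$ under small persistent perturbations, which follows from the existence of a smooth Lyapunov function for $S$ in $V^4$:

(∗) *If $y$ starts close enough to $S$ and $|x|$ remains small enough, then $y$ remains in a prescribed neighborhood of $S$.*

### 5.3 Asymptotic stability

**Proof of Theorem 1 (ii).** If $\sigma_2^{\alpha_+}>0$, some trajectory with $x\neq0$ tends to $\alpha_+$ as $t\to-\infty$. It belongs neither to $S$ nor to $\Gamma$. The compact set $\Sigma$ is therefore not Lyapunov stable (compare [14]).

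Suppose $\sigma_2^{\alpha_+}<0$ and $\varrho>1$. At $\beta_+$ the $\lambda_j$ are of order $c^2$ and the $\sigma_j$ of order $c$, so the weakest contraction is given by one of the $\lambda_j$. We may thus choose the rates so that $\sigma_e<0$ for all $e\neq\beta_+$, and

$$
\varrho':=\rho\,|\sigma_{\beta_-}|/\sigma_{\beta_+}>1 .
$$

Then $\xi$ increases at a rate bounded below whenever $y\notin U_{\beta_+}$.

Let $\xi_j$ be the value of $\xi$ at the $j$-th entrance into $U_{\beta_+}$. Lemmas 2 (c) and 3 give

$$
\xi_{j+1}\ge\varrho'\xi_j-C .
$$

If $\xi_1$ is large, this sequence increases geometrically for as long as it is defined.

Take an initial point close to $S$. During the intervals covered by Lemma 3, the trajectory is close to $\Gamma$. Between these intervals $\xi\ge\xi_j/2$, where $j$ counts the last entrance, and (∗) keeps the trajectory close to $S$. Both distances tend to 0 as $\xi_j\to\infty$. This gives Lyapunov stability, and also convergence to $\Sigma$ when there are infinitely many bursts.

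If there are finitely many bursts, either the trajectory tends to $\mathcal O\beta_+$, or $x$ decays exponentially. In the latter case $\int\phi(y)\,dt<\infty$, so the trajectory tends to a group orbit of equilibria in $S$.

Finally, a point close to $\Gamma$ either is close to $S$, or follows $\Gamma$ for a bounded time and arrives close to $\mathcal O\beta_-$. Hence $\Sigma$ is asymptotically stable.

By Table 1, $\lambda_3^{\beta_-}=O(\nu c^2)$. Thus $\nu\varrho$ is bounded below by a positive constant on $\mathcal C$, which gives the last assertion. ∎

### 5.4 The volume of the basin

When $\sigma_2^{\alpha_+}>0$, a trajectory that lingers near $\alpha_+$ may be lost, and it runs this risk at every turn of the cycle. We show that only a small volume of initial conditions is ever lost in this way.

**Proof of Theorem 1 (iii).** Write $\mu=|\mu_1|=mc$. By Table 1 there is a constant $K$, independent of $c$ and of $(m,\nu)\in\mathcal C$, such that we may take

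$$
s=\mu-K\nu c,\qquad \sigma_{\alpha_+}=\sigma_{\beta_+}=\sigma:=Kc\ge\mu,\qquad \lambda_+=\kappa=c^2/K,\qquad\lambda_-=K\nu c^2,
$$

with $\sigma_e=-s$ at the small equilibria. We take $K$ so large that $\lambda_-$ exceeds all the eigenvalues at all three small equilibria. Set

$$
\gamma=\frac{\kappa}{2\sigma},\qquad\varepsilon=\frac{10\sigma}{s\rho},\qquad\omega=(7+2\gamma)(1-\varepsilon)s-(7+\varepsilon)\mu .
$$

Then $\gamma=c/(2K^2)$, $\rho=1/(K^2\nu)$, $\varepsilon=O(\nu)$ and $\omega=\mu(2\gamma-O(\nu))$. If $\nu<kc$ with $k$ small, it follows that

$$
\gamma<1,\qquad s\rho\ge9\sigma,\qquad\omega\ge17\lambda_-,\qquad\omega\rho\ge17\sigma. \tag{11}
$$

The divergence of $\mathcal F$ is an invariant function, and $V$ has no linear invariant. Hence

$$
\operatorname{div}\mathcal F=-7\mu+9\mu_2+O(|X|^2).
$$

It is at least $-8\mu$ in the region $|X|=O(c)$ where all our trajectories lie. At the small equilibria $|X|^2=O(\nu\mu_2)$, so it exceeds $-7\mu$ there, and Lemma 2 (d) applies.

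We consider initial points in $N_1=\{0<|x|\le\delta_1,\ y\in B\}$, with $\delta_1$ small and fixed. A *quiet phase* begins at $t=0$, or at the time $T+T_*$ of Lemma 3. It ends when $y$ enters $U_{\beta_+}$.

Let $\tau$ be the first time of a quiet phase, if there is one, at which $y\in U_{\alpha_+}$. We say that the trajectory *fails* at time $\tau$ if $\zeta(\tau)\le|x(\tau)|^\gamma$.

*Step 1: a passage without failure.* Suppose that $\xi'=\xi(\tau)$ is large and that there is no failure at $\tau$. Then $\zeta(\tau)\ge e^{-\gamma\xi'}/C$.

Fix a constant $C_1$. For $0\le t\le\xi'/(2\sigma)+C_1$, Lemma 2 (c) gives $|x(\tau+t)|^2=O(e^{-\xi'})$. This is negligible compared with $\zeta(\tau)$, because $\gamma<1$. By Lemma 2 (b), as long as $y\in U'$,

$$
\zeta(\tau+t)\ge e^{-\gamma\xi'+\kappa t}/(2C).
$$

Since $\gamma/\kappa=1/(2\sigma)$, a large $C_1$ forces $y$ to leave $U'$ within the time $\xi'/(2\sigma)+C_1$. Meanwhile $\xi\ge\xi'/2-C$. There is no second visit to $U_{\alpha_+}$ in the same phase.

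*Step 2: the successive durations.* Split a quiet phase without failure into durations $\theta_1,\theta_2,\theta_3$, before, during and after this passage. At the start of the phase $\xi\ge-C$. If $\xi''$ is the value of $\xi$ at its end, then

$$
s\theta_1\le\xi'+C,\qquad s\theta_2\le\xi'/2+C,\qquad\xi''\ge\xi'/2+s\theta_3-C .
$$

The total duration $\theta$ therefore satisfies

$$
s\theta\le3\xi''+C. \tag{12}
$$

This also holds if $U_{\alpha_+}$ is not visited.

Let $T_j$ be the $j$-th time of residence in $U_{\beta_+}$, and $t_j$ the moment at which it ends. The next quiet phase lasts at least $\rho T_j$. By (10), (11) and (12), $T_{j+1}\ge3T_j-C$. For small $\delta_1$ the time $T_1$ is large, so $T_{j+1}\ge2T_j$. By induction, all the values of $\xi$ to which we apply Step 1 and Lemma 3 are large.

By (10) and (12) again, $t_j-t_{j-1}\le(5\sigma/s)T_j$, where $t_0=0$. Summing over $j$, we obtain

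$$
t_j\le(10\sigma/s)\,T_j=\varepsilon\rho T_j \tag{13}
$$

until the first failure.

A trajectory which never fails and has infinitely many bursts converges to $\Sigma$, by Lemma 3 and (∗) as in Section 5.3. It thus belongs to $\mathcal B$. If it never fails and has finitely many bursts, it tends to the group orbit of $\beta_+$ or of a small equilibrium. The stable manifolds of these orbits have measure zero.

*Step 3: the volume of the failing set.* Let $E_n\subset N_1$ be the set of points whose first failure occurs at a time $\tau\in[n,n+1)$. Suppose that $j\ge0$ bursts precede $\tau$. Then $t_j\le\varepsilon\tau$: this is trivial for $j=0$, and otherwise follows from (13) and $\tau\ge\rho T_j$.

From the start of the current quiet phase until $\tau$, the trajectory avoids $U_{\alpha_+}\cup U_{\beta_+}$. Lemma 2 (c) and (d) give

$$
\xi(\tau)\ge(1-\varepsilon)s\tau-C,\qquad\int_0^\tau\operatorname{div}\mathcal F\,dt\ge-(7+\varepsilon)\mu\tau-C. \tag{14}
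$$

Put $r_n=e^{-(1-\varepsilon)sn}$. At time $\tau$ we have $|x|\le Cr_n$ and $\zeta\le Cr_n^\gamma$. By Gronwall's inequality, at time $n$ we still have $|x|\le Cr_n$, and $y$ is within $Cr_n^\gamma$ of a fixed compact piece of the stable manifold of $\mathcal O\alpha_+$ in $V^4$. This manifold has codimension 2, by (6). The image of $E_n$ under the flow at time $n$ therefore has volume at most $Cr_n^{7+2\gamma}$.

By Liouville's formula and (14), the Jacobian determinant of this map on $E_n$ is at least $e^{-(7+\varepsilon)\mu n}/C$. Consequently

$$
\operatorname{vol}E_n\le Ce^{-\omega n}. \tag{15}
$$

*Step 4: balls around $X_0$.* Flowing for a fixed time changes radii and volumes by bounded factors. We may therefore assume that $X_0$ is as close as we wish to the equilibrium to which it converges.

Suppose that this equilibrium is small, which covers the origin and the points of $\Gamma\setminus\mathcal O\beta_+$. Near it, trajectories separate at a rate at most $\lambda_-$. No point at distance less than $\delta$ from $X_0$ can then fail before the time $\lambda_-^{-1}\log(1/\delta)-C$.

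Otherwise $X_0\in V^4$ is close to $\mathcal O\beta_+$. By Lemma 3, no such point fails before the time $(\rho/\sigma)\log(1/\delta)-C$.

Summing (15) over the later times gives a volume $O(\delta^{\omega/\lambda_-})$ in the first case and $O(\delta^{\omega\rho/\sigma})$ in the second. By (11), both are $O(\delta^{17})$. ∎

## 6. Conclusion

For small $c>0$ and $-84c/|D|<\mu_1<-28c/|D|$, the state of rest gives way directly to intermittent convection as $\mu_2$ crosses zero. On the center manifold, nearly every small perturbation converges to the generalized heteroclinic cycle. The two octahedral patterns then recur indefinitely, with residence times that grow without bound.

The mechanism is the proximity of $\beta_-$ to the state of rest. Trajectories leave $\beta_-$ at a rate of order $\mu_2$, while the $\ell=3$ modes decay there at a rate close to $|\mu_1|$. This damping outweighs the later growth of these modes, except for the rare trajectories which linger near $\alpha_+$.

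The analysis has limits. The coefficient conditions (2) are taken from [3]. The constants $c_0$ and $k$ have not been evaluated, so Theorem 1 does not decide the particular parameter values simulated there. We have not determined the fate of the trajectories which leave $\alpha_+$ through the $\ell=3$ modes, nor whether adding them to $\Sigma$ gives an asymptotically stable set. The stability of the cycles of types I(ii), I(iii) and II of [3] also remains open.

## Annex A. Proof of Lemma 1

### A.1 The equations in matrix form

We use the description of $V^4$ which is customary in elasticity [12]. Realize $V^2$ as the space of traceless symmetric $3\times3$ matrices. Identify $y$ with a totally symmetric traceless tensor $H_{ijkl}$, viewed as a symmetric operator $H$ on $V^2$. We normalize the identification so that, on $P$ and in a basis with azimuthal wavenumbers $0,1,1,2,2$,

$$
H=\operatorname{diag}\big(6u,\,-4u,\,-4u,\,u+\sqrt{70}\,v,\,u-\sqrt{70}\,v\big).
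$$

The symmetric operators on $V^2$ split as $V^0\oplus V^2\oplus V^4$, with projections $\pi_j$. The summand $V^2$ consists of the operators $\hat q$, with $q\in V^2$, which send $z$ to the traceless part of $qz+zq$.

Put $\hat q=\pi_2(H^2)$ and $I=\operatorname{tr}\hat q^2/600\geq0$. On $P$, the operator $\hat q$ is a multiple of $\operatorname{diag}(2,1,1,-2,-2)$, and $I=(5u^2-14v^2)^2/21$.

The numbers of quartic monomials in $y_{-4},\dots,y_4$ with total wavenumber $0,1,2,3,4$ are $33,31,31,28,27$. Taking differences, we find two quartic invariants, no quartic equivariant map into $V^1$, and one into $V^3$. The cubic invariant is unique up to a factor [6]. Writing $Q=Q^{(3)}(y)$ and comparing with (3), we obtain

$$
|y|^2=\frac{\operatorname{tr}H^2}{70},\quad Q=7\pi_4(H^2),\quad y\cdot C^{(2)}=I-\tfrac{4}{21}|y|^4,\quad|Q|^2=\tfrac{343}{3}|y|^4-28I. \tag{A.1}
$$

With $a=|d_1|-\frac{4}{21}|d_2|$, the potential is

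$$
F=\frac{\mu_2}{2}|y|^2+\frac{c}{30}\operatorname{tr}H^3-\frac a4|y|^4+\frac{d_2}{4}I .
$$

At a nonzero critical point, (A.1) gives $a|y|^2-11c|y|\le\mu_2$. For $|y|\ge56c/(3|d_2|)$ the left side exceeds $76|d_1|c^2/d_2^2$, whereas $\nu^\alpha<22|d_1|/d_2^2$. This proves the bound in Lemma 1.

The eigenvalues of $H$ are at most $6|y|$. Indeed $z\cdot Hz=\operatorname{tr}\big(H\pi_4(z\otimes z)\big)$. The space $V^2$ has only one quartic invariant, so the norm of $\pi_4(z\otimes z)$ is constant on $|z|=1$. For axisymmetric $z$ it equals $6/\sqrt{70}$.

Now let $\Omega=[H,Q]$. We claim that

$$
[H,C^{(2)}]=-\tfrac1{56}(H\Omega+\Omega H). \tag{A.2}
$$

Both sides are quartic equivariant maps into $\Lambda^2V^2=V^1\oplus V^3$, so they are proportional. To find the factor, take $H=H_0+\epsilon H_1$, with $H_0=\operatorname{diag}(6,-4,-4,1,1)$ and $H_1$ along $y_{2r}$. The entry $\lambda_2^\alpha$ of Table 1 shows that, to first order,

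$$
Q=9H-20\epsilon H_1,\qquad C^{(2)}=H+\tfrac52\epsilon H_1 .
$$

The commutator $[H_0,H_1]$ is nonzero and couples only the eigenvalues 6 and 1. Hence $H\Omega+\Omega H=-140\epsilon[H_0,H_1]$ and $[H,C^{(2)}]=\frac52\epsilon[H_0,H_1]$ to first order. This gives (A.2).

### A.2 Every equilibrium has $\mathbf D_2$ symmetry

It suffices to show that, in some orthonormal frame, $H$ preserves the plane of diagonal matrices in $V^2$. For $j\ne k$ the three components $H_{jkii}$ are then equal. Their sum is zero, so they vanish, which means that $H$ is fixed by $\mathbf D_2$.

At an equilibrium, $c\Omega+d_2[H,C^{(2)}]=0$. We distinguish three cases.

*Case $\Omega\ne0$.* Then $d_2\neq0$, and (A.2) gives $H\Omega+\Omega H=-A\Omega$ with $A=56c/|d_2|$. The range of the skew operator $\Omega$ is thus invariant under $H$. On this range $\Omega^{-1}H\Omega=-A-H$, so the trace of $H$ on it is $-\frac12A\operatorname{rank}\Omega$.

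If the rank were 4, the remaining eigenvalue of $H$ would be $2A$. This would give $|y|\ge A/3$, contrary to the bound just proved. Hence $\Omega=z_1\wedge z_2$.

Since $\operatorname{tr}H^3$ is invariant, $\Omega$ is orthogonal to the infinitesimal rotations. Its component in $V^1$, which is proportional to the matrix commutator $[z_1,z_2]$, therefore vanishes. So $z_1$ and $z_2$ span the diagonal plane in a suitable frame.

*Case $\Omega=0$, $q\neq0$.* Here $[H,\hat q]=-\Omega/7=0$. Take $q=\operatorname{diag}(q_1,q_2,q_3)$. The eigenvalues of $\hat q$ are $-q_i$ on the off-diagonal matrices and $\pm\sqrt{2/3}\,|q|$ on the diagonal plane.

If the $q_i$ are distinct, then $|q_i|<\sqrt{2/3}\,|q|$, and $H$ preserves the diagonal plane. Otherwise $\hat q$ is a multiple of $\operatorname{diag}(2,1,1,-2,-2)$. Then $H$ has an eigenvector of wavenumber 0 and one of wavenumber 2, and a rotation about the axis makes both diagonal.

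*Case $q=0$* (see also [12, Theorem 9.3]). Here $\nabla I=0$, so $Q$ is a multiple of $H$, and $H^2$ is a combination of $H$ and $Id$. Thus $H$ has two eigenvalues, and the projector on the smaller eigenspace has no component in $V^2$. For an orthonormal basis $z_i$ of this eigenspace, this means that $\sum z_i^2$ is scalar.

That is impossible for a single traceless $3\times3$ matrix. Hence the eigenspace is a plane and $z_1^2+z_2^2=\frac23Id$. Since the determinant is odd, we may choose $\det z_1=0$. In a suitable frame $z_1=\operatorname{diag}(1,-1,0)/\sqrt2$, so $z_2^2=\operatorname{diag}(1,1,4)/6$. As $z_2$ is traceless, $z_2=\pm\operatorname{diag}(1,1,-2)/\sqrt6$. The eigenspace is the diagonal plane.

### A.3 The equilibria with $\mathbf D_2$ symmetry

On this three-dimensional space we use the coordinates $h_1=H_{2233}$, $h_2=H_{1133}$, $h_3=H_{1122}$, which the octahedral group permutes. The plane $P$ is given by $h_1=h_2=-2u$ and $2h_3=u-\sqrt{70}\,v$.

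Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $h_i$. A symmetric polynomial of degree at most 4 is determined by its restriction to $P$. Comparison on $P$ gives

$$
|y|^2=\frac{4e_1^2-7e_2}{35},\qquad\operatorname{tr}H^3=24e_3-6e_1e_2,\qquad I=\frac{4}{525}\big(4e_1^4-14e_1^2e_2+e_2^2+15e_1e_3\big).
$$

Suppose that the $h_i$ are distinct at a critical point. Then $e_1,e_2,e_3$ are local coordinates. The equation $\partial F/\partial e_3=0$ reads $28c+d_2e_1=0$, which is impossible if $d_2=0$. Otherwise $\partial F/\partial e_2=0$ and the inequality $e_2\le e_1^2/3$ give

$$
\mu_2=a|y|^2+\frac{|d_2|}{210}(41e_1^2-8e_2)\ge\frac{(37|d_1|+136|d_2|)\,c^2}{d_2^2}>\nu^\alpha c^2 ,
$$

contrary to our hypothesis. Two of the $h_i$ therefore coincide, and we may assume that the critical point lies in $P$.

By (3), a critical point in $P$ with $v\ne0$ satisfies $(14v^2-5u^2)(c-\frac47d_2u)=0$. If the second factor vanishes, then $d_2\neq0$ and

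$$
\mu_2=\nu^\alpha c^2-\big(2d_1+\tfrac{30}{7}d_2\big)v^2>\nu^\alpha c^2,
$$

which is again excluded. There remain the cases $v=0$ and $14v^2=5u^2$, that is, the axisymmetric and the octahedral equilibria. ∎
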